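\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eqp}{{=^{+}}}

\begin{document}

\title[Orbit equivalence with a prescribed simplex]{Orbit equivalence of Cantor minimal systems with a prescribed simplex of invariant measures}
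\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a metrizable Choquet simplex $K$, let $E_K$ be the orbit equivalence of the Cantor minimal systems whose invariant probability measures form a copy of $K$. Gao, Li and Sun proved that orbit equivalence is Borel bireducible with $\eqp$ for systems with finitely many ergodic measures. We determine all simplices for which this conclusion holds: $E_K$ is Borel bireducible with $\eqp$ if and only if the group $\Aut(K)$ satisfies a certain descending chain condition, and otherwise it is strictly more complex. When $\Aut(K)$ is solvable, linear or locally finite, the condition says that $\Aut(K)$ is a Chernikov group. We also characterize the simplices for which $E_K$ is Borel complete. Both characterizations remain valid for $\{0,1\}$-Toeplitz subshifts. Among simplices with countably many extreme points, $E_K$ can be Borel complete, and it can have the complexity of the $\Gamma$-jump of $\eqp$ for any countable group $\Gamma$.
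\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how hard it is to classify Cantor minimal systems up to orbit equivalence once their simplex of invariant measures is known.

Hardness is measured by Borel reducibility. For equivalence relations $E$ and $F$ on standard Borel spaces, $E\leq_B F$ means that some Borel map $f$ satisfies $xEy\iff f(x)Ff(y)$. We write $E\sim_B F$ when there are reductions both ways, and $E<_BF$ when $E\le_BF$ and $F\not\le_BE$. Two benchmarks will matter. The first is the relation $\eqp$, which holds between two sequences of reals when they have the same range. The second is the isomorphism of countable graphs; relations bireducible with it are called \emph{Borel complete}.

A \emph{Cantor minimal system} is a homeomorphism $\varphi$ of a Cantor set all of whose orbits are dense. Two systems are \emph{orbit equivalent} if some homeomorphism sends the orbits of one onto the orbits of the other. The basic classification theorem uses the dimension group $K^0(\varphi)$ and its subgroup $\Inf$ of infinitesimals.

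\begin{theorem}[Giordano--Putnam--Skau {\cite[Theorem 2.2]{GPS}}]\label{thm:GPS}
Cantor minimal systems $\varphi$ and $\psi$ are orbit equivalent if and only if $K^0(\varphi)/\Inf$ and $K^0(\psi)/\Inf$ are isomorphic as ordered groups with order unit.
\end{theorem}

Melleray \cite{Me} proved that orbit equivalence is Borel complete, even for $\{0,1\}$-Toeplitz subshifts. The complexity drops when there are few invariant measures.

\begin{theorem}[Gao--Li--Sun {\cite[Theorem 1.3]{GLS}}]\label{thm:GLS}
On the class of Cantor minimal systems with finitely many ergodic measures, orbit equivalence is Borel bireducible with $\eqp$. The same holds on the subclass of regular $\{0,1\}$-Toeplitz subshifts.
\end{theorem}

Throughout, a \emph{simplex} is a nonempty metrizable Choquet simplex. The invariant probability measures of a Cantor minimal system form a simplex, and every simplex arises in this way \cite{Do}. Let $E_K$ be the orbit equivalence of the systems whose simplex is affinely homeomorphic to $K$, and let $T_K$ be its restriction to $\{0,1\}$-Toeplitz subshifts. Theorem~\ref{thm:GLS} concerns finite-dimensional $K$. We replace this hypothesis by a necessary and sufficient one. It depends only on the abstract group $\Aut(K)$ of affine homeomorphisms of $K$.

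For a countable group $\Lambda$, let $\Sub(\Lambda)\subseteq 2^\Lambda$ be the compact space of its subgroups.

\begin{definition}
A nonempty family $\F\subseteq\Sub(\Lambda)$ is \emph{approximately normal} if its closure is invariant under conjugation by $\Lambda$. A group $H$ satisfies the \emph{approximate minimal condition} if, for every countable $\Lambda\le H$ and every approximately normal $\F\subseteq \Sub(\Lambda)$, the group $\bigcap\F$ is the intersection of finitely many members of $\F$.
\end{definition}

This condition follows from the \emph{minimal condition}, which forbids infinite strictly descending chains of subgroups. Our main result is the following.

\begin{theorem}\label{thm:main1}
For every simplex $K$ we have $\eqp\le_B T_K\le_B E_K$, and the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $E_K\sim_B\eqp$.
\item[\rm (ii)] $T_K\sim_B\eqp$.
\item[\rm (iii)] $\Aut(K)$ satisfies the approximate minimal condition.
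\end{enumerate}
\end{theorem}

In most cases (iii) is a classical property. A group is \emph{Chernikov} if it has a subgroup of finite index which is a direct product of finitely many (possibly zero) Pr\"ufer groups $\Z(p^\infty)$.

\begin{corollary}\label{cor:main}
Let $K$ be a simplex.
\begin{enumerate}
\item[\rm (1)] If $\Aut(K)$ satisfies the minimal condition, then $E_K\sim_B\eqp$.
\item[\rm (2)] If $\Aut(K)$ is uncountable, or has an element of infinite order, or is infinite and residually finite, then $\eqp<_BE_K$.
\item[\rm (3)] Suppose $\Aut(K)$ has no infinite finitely generated periodic subgroup, as is the case when it is solvable, linear or locally finite. Then $E_K\sim_B\eqp$ if and only if $\Aut(K)$ is a Chernikov group.
\end{enumerate}
\end{corollary}

We also determine the simplices over which Melleray's theorem holds. Let $\Aff(K)$ be the Banach space of continuous affine real functions on $K$. A \emph{$K$-group} is a countable dense subgroup of $\Aff(K)$ containing $1$. We give it the order unit $1$ and the positive cone consisting of $0$ and the strictly positive functions. Its automorphism group carries the permutation group topology. A Polish group \emph{involves} $S_\infty=\Sym(\N)$ if one of its closed subgroups has a continuous homomorphism onto $S_\infty$.

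\begin{theorem}\label{thm:main2}
For every simplex $K$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $E_K$ is Borel complete.
\item[\rm (ii)] $T_K$ is Borel complete.
\item[\rm (iii)] The automorphism group of some $K$-group involves $S_\infty$.
\end{enumerate}
\end{theorem}

Both extremes, and intermediate behavior, already occur with countably many ergodic measures. For a countable group $\Gamma$, the \emph{$\Gamma$-jump} $(\eqp)^{[\Gamma]}$ of Clemens and Coskey \cite{CC} compares $\Gamma$-indexed families of enumerated countable sets of reals. Two families $(A_\alpha)$ and $(B_\alpha)$ are equivalent if there is $\gamma\in\Gamma$ with $B_{\gamma\alpha}=A_\alpha$ for all $\alpha\in\Gamma$.

\begin{theorem}\label{thm:main3}
\begin{enumerate}
\item[\rm (1)] For every countable group $\Gamma$ there is a simplex $K$ with a countably infinite set of extreme points such that $\Aut(K)\cong\Gamma$ and $T_K\sim_BE_K\sim_B(\eqp)^{[\Gamma]}$.
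\item[\rm (2)] If $K$ is the simplex of probability measures on an infinite zero-dimensional compact metrizable space, for example a convergent sequence with its limit, then $T_K$ and $E_K$ are Borel complete.
\end{enumerate}
\end{theorem}

Thus ``finitely many'' cannot be replaced by ``countably many'' in Theorem~\ref{thm:GLS}. In (1), the complexity is $\eqp$ when $\Gamma$ is finite, a Pr\"ufer group or a Tarski monster. For $\Gamma=\Z$ the relation is Borel and strictly above $\eqp$.

Several earlier ideas enter the proofs. Clemens and Coskey \cite{CC} found that chain conditions are relevant to jumps: the $\Gamma$-jump is not a proper jump operator when $\Gamma$ satisfies the minimal condition, while the $\Z$-jump is. Related nonreducibility results for $\eqp$ appear in \cite{Sh} and, for countable subgroups of $\R$ up to scaling, in \cite{CMMS}. Coding by independent reals is used in \cite{GLS}. Divisible dimension groups were realized by Toeplitz subshifts in \cite{GJ,Me}. The proof of Theorem~\ref{thm:main2} uses two theorems of Laskowski and Ulrich \cite{LU1,LU2} and adapts the generic colorings of \cite{BFKL,Al}.

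Section~\ref{sec:2} translates the problem into one about $K$-groups. Section~\ref{sec:3} contains the proofs of Theorem~\ref{thm:main1} and Corollary~\ref{cor:main}. Theorems~\ref{thm:main2} and~\ref{thm:main3} are proved in Sections~\ref{sec:4} and~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Our references for descriptive set theory are \cite{Ke,Gao}. A simplex $K$ is fixed from now on, and $\partial K$ denotes its set of extreme points. Spans and subspaces are over $\Q$ unless stated otherwise.

\subsection{Dimension groups over a simplex}\label{sec:dim}

The Polish group $\Aut(K)$ acts faithfully on $\Aff(K)$ by the linear isometries $hx=x\circ h^{-1}$. For $P\subseteq\Aut(K)$, we take $\spn(P)$ in the algebra of bounded operators on $\Aff(K)$. Each point of $K$ has a unique representing measure on $\partial K$. Hence evaluations at distinct extreme points are linearly independent functionals on $\Aff(K)$.

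\begin{lemma}\label{lem:span}
Let $N\le\Aut(K)$, $g\in\Aut(K)\cap\spn(N)$ and $e\in\partial K$. Then $hg^{-1}e=e$ for some $h\in N$.
\end{lemma}

\begin{proof}
Write $g=\sum_j q_jh_j$ with $h_j\in N$. Then $x(g^{-1}e)=\sum_jq_jx(h_j^{-1}e)$ for all $x\in\Aff(K)$. By linear independence, $g^{-1}e=h_j^{-1}e$ for some $j$.
\end{proof}

We use the following standard facts; see \cite{EHS}, \cite[Chapters 3 and 4]{Ef}, \cite{HPS} and \cite{GPS}.
\begin{itemize}
\item Up to isomorphism, the $K$-groups are exactly the countable noncyclic simple dimension groups with order unit that have no nonzero infinitesimals and have state space affinely homeomorphic to $K$.
\item Every $K$-group is the direct limit of a sequence of ordered groups $\Z^{d}$ whose connecting matrices have strictly positive entries.
\item For a Cantor minimal system $\varphi$, the group $K^0(\varphi)/\Inf$ is a noncyclic simple dimension group. Its state space is the simplex of invariant probability measures of $\varphi$.
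\end{itemize}

In a $K$-group we have $\max_Kx=\inf\{p/q\colon p,q\in\Z,\ q>0,\ qx\le p1\}$. So an isomorphism between $K$-groups is an isometry, and it extends to a unital order automorphism of $\Aff(K)$. It is therefore induced by an element of $\Aut(K)$. In particular,
\begin{equation}\label{eq:iso}
G\cong G'\iff hG=G'\text{ for some }h\in\Aut(K).
\end{equation}

Let $\mathcal D_K$ be the class of structures with universe $\N$ that are isomorphic to $K$-groups, and let $\cong_K$ be isomorphism on $\mathcal D_K$. Affine homeomorphism of simplices is Borel reducible to the orbit relation of a Polish group action \cite{FTT,Sa}, so its classes are Borel. The state space of a dimension group, and the group $K^0(\varphi)/\Inf$ of a system, can be computed in a Borel way. It follows that $\mathcal D_K$ is Borel, and so is the class of systems with simplex $K$. By Theorem~\ref{thm:GPS},
\begin{equation}\label{eq:chain}
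T_K\le_BE_K\le_B{\cong_K}.
\end{equation}

\subsection{Borel families of Toeplitz subshifts}

Let $(G_z)$ be a family of $K$-groups indexed by a standard Borel space. We call it \emph{Borel} if there are Borel maps $z\mapsto x_n(z)\in\Aff(K)$ with $G_z=\{x_n(z)\colon n\in\N\}$. The next lemma is a version of the realization results of \cite{GJ,Me}. We include a proof to make the Borel dependence explicit.

\begin{lemma}\label{lem:real}
Let $(G_z)$ be a Borel family of divisible $K$-groups. There is a Borel map assigning to each $z$ a $\{0,1\}$-Toeplitz subshift with dimension group $G_z$. Hence the relation $G_z\cong G_{z'}$ is Borel reducible to $T_K$.
\end{lemma}

\begin{proof}
Let $G=G_z$, and list its strictly positive elements as $a_0,a_1,\dots$. We construct integers $d_n\ge2$, homomorphisms $\theta_n\colon\Z^{d_n}\to G$ sending the basis vectors to strictly positive functions, and $d_{n+1}\times d_n$ integer matrices $M_n$. We start with $d_0=2$ and let $\theta_0$ send both basis vectors to $1/2$. We require:
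\begin{enumerate}
\item[(a)] $\theta_n=\theta_{n+1}M_n$ and $\ker M_n=\ker\theta_n$;
\item[(b)] $a_n\in\theta_{n+1}(\N^{d_{n+1}})$;
\item[(c)] all rows of $M_n$ have the same sum, and all entries are at least $d_{n+1}+3$.
\end{enumerate}

Suppose $\theta_n$ is given. Write $G$ as a direct limit as in Section~\ref{sec:dim}, and lift $a_n$ and the images of the basis vectors to nonnegative vectors at some stage. Since $\ker\theta_n$ is finitely generated, a sufficiently late stage gives (a) and (b) with a strictly positive matrix. To ensure $d_{n+1}\ge2$, repeat a row and halve the corresponding value of $\theta_{n+1}$. As $G$ is divisible, we may also multiply any row by a positive integer and divide the corresponding value of $\theta_{n+1}$ by that integer. This preserves (a) and (b) and achieves (c). There are countably many candidates at each step and the requirements are Borel in $z$, so taking the first suitable candidate is a Borel operation. By (a) and (b), $G$ is the ordered direct limit of $(\Z^{d_n},M_n)$, with order unit $(1,1)\in\Z^{d_0}$.

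Put $w_{0,0}=0$ and $w_{0,1}=1$. For $0\le j<d_{n+1}$, let $(m_0,\dots,m_{d_n-1})$ be row $j$ of $M_n$. Obtain $w_{n+1,j}$ by substituting $w_{n,i}$ for each letter $i$ in the word
\[
0\,1\,0^{j+1}\,1^{m_1-1}\,2^{m_2}\cdots(d_n-1)^{m_{d_n-1}}\,0^{m_0-j-2}.
\]
The displayed words are distinct, and in any concatenation of them $010$ occurs exactly at their beginnings. By induction, the words $w_{n,i}$ of level $n$ are distinct and have a common length $h_n$, and a bi-infinite sequence has at most one decomposition into them.

Let $S$ be the subshift of sequences having such a decomposition at every level. Each word of level $n+1$ contains all words of level $n$, begins with $w_{n,0}$ and ends with $w_{n,0}w_{n,0}$. Hence $S$ is minimal, and $w_{n,0}$ appears on both sides of every cut of level $n+1$. So exactly one point has a cut at the origin at every level, and this point is a Toeplitz sequence. For the same reason, the nested Kakutani--Rohlin partitions given by the decompositions generate the topology. Their bases shrink to that point and their incidence matrices are the $M_n$. By \cite{HPS}, the dimension group of $S$ is $G$. The last assertion follows from Theorem~\ref{thm:GPS}.
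\end{proof}

\subsection{Coding families of subspaces}

\begin{lemma}\label{lem:code}
Let $D$ be a divisible $K$-group. There are a Cantor set $T\subseteq\R$ and a real $\tau$ with the following property. For a family $\mathbf V=(V_t)_{t\in T}$ of subspaces of $D$, all but countably many of them zero, define the divisible $K$-group
\[
G(\mathbf V)=D+\tau D+\sum_{t\in T}tV_t.
\]
Then $h\in\Aut(K)$ carries $G(\mathbf V)$ onto $G(\mathbf V')$ if and only if $hD=D$ and $hV_t=V'_t$ for all $t\in T$.
\end{lemma}

\begin{proof}
Choose an $\R$-basis of the real span of $D$, and let $F$ be the countable field generated by the coordinates of the elements of $D$. If reals $r_j$ are linearly independent over $F$ and $\sum_j r_jx_j=0$ with $x_j\in D$, then all $x_j$ are zero. By Mycielski's theorem \cite[19.1]{Ke}, there are a Cantor set $T$ and $\tau\notin T$ such that $T\cup\{\tau\}$ is algebraically independent over $F$. Comparing coefficients of the monomials $1,\tau,\tau^2,t,\tau t$ gives
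\[
D=\{x\in G(\mathbf V)\colon \tau x\in G(\mathbf V)\},\qquad V_t=\{x\in D\colon tx\in G(\mathbf V)\}.
\]
The lemma follows because $h$ acts $\R$-linearly.
\end{proof}

\begin{corollary}\label{cor:lower}
$\eqp\le_BT_K$.
\end{corollary}

\begin{proof}
Fix any divisible $K$-group $D$. Given an enumerated countable set $A\subseteq T$, put $V_t=\Q1$ for $t\in A$ and $V_t=0$ otherwise. Apply \eqref{eq:iso} and Lemmas~\ref{lem:code} and~\ref{lem:real}.
\end{proof}

\section{Simplices of minimal complexity}\label{sec:3}

In this section we prove Theorem~\ref{thm:main1}. In view of \eqref{eq:chain} and Corollary~\ref{cor:lower}, we must show that (iii) implies $E_K\le_B\eqp$ and that the failure of (iii) implies $T_K\not\le_B\eqp$.

\subsection{The chain condition}

\begin{proposition}\label{prop:countable}
A Polish group satisfying the approximate minimal condition is countable.
\end{proposition}

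\begin{proof}
Let $H$ be an uncountable Polish group, so that countable subsets of $H$ are meager. For finite $F\subseteq H$, let $\cl(F)$ be the set of $a\in H$ for which some group word $w(\xi_1,\dots,\xi_k)$ with coefficients from $F$ is constantly equal to $a$ on a nonempty open subset of $H^k$. Using disjoint sets of variables, we see that $\cl(F)$ is a subgroup. It is countable, since there are countably many words and basic open sets. The operation $\cl$ is monotone and commutes with conjugation.

If $a\notin\cl(F)$, then $\{g\colon a\in\cl(F\cup\{g\})\}$ is meager. Indeed, fix a word $w(\eta,\bar\xi)$ with coefficients from $F$ and a nonempty basic open set $U$. The set of $g$ such that $w(g,\bar\xi)=a$ for all $\bar\xi\in U$ is closed, and it has empty interior because $a\notin\cl(F)$.

We can therefore choose $g_0,g_1,\ldots\in H\setminus\cl(\varnothing)$ recursively so that, with $\Lambda_n=\langle g_0,\dots,g_{n-1}\rangle$,
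\begin{equation}\label{eq:cl}
\cl(F\cup\{g_n\})\cap\Lambda_n=\cl(F)\cap\Lambda_n\quad\text{for all finite }F\subseteq\Lambda_n.
\end{equation}
Let $\Lambda=\bigcup_n\Lambda_n$, and let $\F$ consist of the groups
\[
N(F,n)=\Lambda\cap\bigcup_{m\ge n}\cl(F\cup\{g_n,\dots,g_m\}),\qquad n\in\N,\ F\subseteq\Lambda_n\text{ finite}.
\]
Repeated use of \eqref{eq:cl} gives $N(F,n)\cap\Lambda_n=\cl(F)\cap\Lambda_n$. Thus $N(F,n)$ converges to $\Lambda\cap\cl(F)$ as $n\to\infty$. Conversely, each $N(F,n)$ is an increasing union of groups of the form $\Lambda\cap\cl(F')$. So $\F$ has the same closure as the conjugation invariant family $\{\Lambda\cap\cl(F)\colon F\subseteq\Lambda\text{ finite}\}$, and $\F$ is approximately normal.

Every finite intersection of members of $\F$ contains $g_m$ for all large $m$. But $g_m\notin N(\varnothing,m+1)$, so $\bigcap\F$ contains no $g_m$. Hence $H$ fails the condition.
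\end{proof}

\begin{proposition}\label{prop:groups}
If $H$ satisfies the approximate minimal condition, then $H$ is periodic, its residually finite subgroups are finite, and its locally finite subgroups are Chernikov.
\end{proposition}

\begin{proof}
A family of normal subgroups is approximately normal. So no countable subgroup of $H$ has an infinite strictly descending chain of normal subgroups. This excludes infinite residually finite subgroups, and in particular $\Z$. It also shows that all abelian subgroups of $H$ satisfy the minimal condition. By the theorem of Shunkov and Kegel--Wehrfritz \cite[Theorem 5.8]{KW}, a locally finite group whose abelian subgroups satisfy the minimal condition is Chernikov.
\end{proof}

Chernikov groups satisfy the minimal condition. Thus Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main1} and these two propositions.

\subsection{The upper bound}

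\begin{theorem}\label{thm:upper}
If $\Gamma=\Aut(K)$ is countable, then $E_K\le_B(\eqp)^{[\Gamma]}$. If $\Gamma$ satisfies the approximate minimal condition, then $E_K\le_B\eqp$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:countable}, $\Gamma$ is countable in both cases. Consider the pairs $(M,\iota)\in\mathcal D_K\times\Aff(K)^\N$ such that $\iota$ is an isomorphism of $M$ onto a $K$-group. They form a Borel set, and its section over each $M$ is a single $\Gamma$-orbit. The Lusin--Novikov theorem gives a Borel choice of $\iota$. By \eqref{eq:iso} and \eqref{eq:chain}, it is therefore enough to classify enumerated countable sets $A\subseteq\Aff(K)$ up to the action of $\Gamma$. The map $A\mapsto(\alpha^{-1}A)_{\alpha\in\Gamma}$ proves the first assertion.

For the second, define for $x\in\Gamma A$
\[
P_x(A)=\{\gamma\in\Gamma\colon\gamma x\in A\},\qquad N_x(A)=\{g\in\Gamma\colon gP_x(A)=P_x(A)\}.
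\]
Let $C(A)$ be the closure of $\{N_x(A)\colon x\in\Gamma A\}$ in $\Sub(\Gamma)$. We regard it as a point of the Polish space of compact subsets of $\Sub(\Gamma)$. Note that $P_x(gA)=gP_x(A)$ and $C(gA)=gC(A)g^{-1}$. Let $I(A)$ be the set of all tuples
\[
\bigl(x_1,\dots,x_k,\ C(gA),\ P_{x_1}(gA),\dots,P_{x_k}(gA)\bigr),
\]
where $k\ge1$, $x_1,\dots,x_k\in\Gamma A$ and $g\in\Gamma$. This is a countable subset of a fixed standard Borel space, and it can be enumerated in a Borel way. Clearly $I(gA)=I(A)$. It remains to show that $I(A)$ determines the $\Gamma$-orbit of $A$.

Suppose $I(A)=I(B)$, so that in particular $\Gamma A=\Gamma B$. Let $\Lambda\le\Gamma$ be the stabilizer of $C(A)$ under conjugation. The family $\{\Lambda\cap N_x(A)\colon x\in\Gamma A\}$ has closure $\{\Lambda\cap N\colon N\in C(A)\}$, so it is approximately normal in $\Lambda$. Hence there are $x_1,\dots,x_k\in\Gamma A$ such that
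\begin{equation}\label{eq:base}
\Lambda\cap N_{x_1}(A)\cap\dots\cap N_{x_k}(A)\subseteq N_x(A)\quad\text{for all }x\in\Gamma A.
\end{equation}
Since $I(A)=I(B)$, there is $g$ with $C(gA)=C(B)$ and $P_{x_i}(gA)=P_{x_i}(B)$ for all $i\le k$. Given $x\in\Gamma A$, there is likewise $g'$ that satisfies these equations and also $P_x(g'A)=P_x(B)$. Then $g^{-1}g'$ belongs to the left side of \eqref{eq:base}, hence to $N_x(A)$. So $P_x(gA)=P_x(g'A)=P_x(B)$. As $x$ was arbitrary, $gA=B$.
\end{proof}

\subsection{The lower bound}

We first show that membership in a $\eqp$-invariant of a generic countable set is witnessed by finitely many of its points. This is a Baire category form of a familiar property of the basic Cohen model; compare \cite[Chapter 6]{KSZ} and \cite{Sh}. We write $z|n$ for the first $n$ terms of a sequence $z$.

\begin{lemma}\label{lem:finite}
Let $W$ be a nonempty Polish space and let $f\colon W^\N\to(2^\N)^\N$ be Borel. Suppose that $F(z)=\{f(z)_k\colon k\in\N\}$ satisfies $F(z\circ\sigma)=F(z)$ for all $z$ and all $\sigma\in S_\infty$. Then there is a comeager $Z\subseteq W^\N$ with the following property. For all $z\in Z$ and $a\in F(z)$ there is $n$ such that $a\in F(z')$ whenever $z'\in Z$ and $z'|n=z|n$.
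\end{lemma}

\begin{proof}
Let $Z_0$ be a dense $G_\delta$ set on which $f$ is continuous. Let $Z$ consist of the sequences $z$ that visit every nonempty open set infinitely often and satisfy $z\circ\sigma\in Z_0$ for comeager many $\sigma$. It is comeager by the Kuratowski--Ulam theorem.

Let $z\in Z$ and $a\in F(z)$. The Borel sets $\{\sigma\colon f(z\circ\sigma)_k=a\}$, $k\in\N$, cover $S_\infty$. So there are $k$ and an injection $s\colon\{0,\dots,m-1\}\to\N$ such that $z\circ\sigma\in Z_0$ and $f(z\circ\sigma)_k=a$ for comeager many $\sigma$ extending $s$. The corresponding points $z\circ\sigma$ are dense in $P=\{w\colon w|m=z\circ s\}$. By continuity, $f(w)_k=a$ for all $w\in P\cap Z_0$.

Take $n$ larger than all values of $s$. If $z'\in Z$ and $z'|n=z|n$, choose $\sigma$ extending $s$ with $z'\circ\sigma\in Z_0$. Then $z'\circ\sigma\in P$, so $a\in F(z'\circ\sigma)=F(z')$.
\end{proof}

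Lemma~\ref{lem:code} only codes subspaces, and different subgroups of $\Aut(K)$ may have the same span. The next lemma shows that a failure of the chain condition can nevertheless be detected by spans.

\begin{lemma}\label{lem:action}
Suppose that $\Aut(K)$ fails the approximate minimal condition. Then there are a countable $\Lambda\le\Aut(K)$, an action of $\Lambda$ by homeomorphisms on a nonempty Polish space $Y$, and a continuous map $y\mapsto P_y\in2^\Lambda$ with $P_{gy}=gP_y$, such that:
\begin{enumerate}
\item[$(*)$] For all nonempty open $U_1,\dots,U_n\subseteq Y$ there is $g\in\Lambda$ which fixes pointwise a nonempty open subset of each $U_j$, and which satisfies $g\spn(P_y)\ne\spn(P_y)$ for all $y$ in some nonempty open set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0\le\Aut(K)$ and $\F\subseteq\Sub(\Lambda_0)$ witness the failure. Let $C$ be the closure of $\F$, and put $M=\bigcap\F=\bigcap C$.

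\emph{Case 1: every finite subset of $\partial K$ has nontrivial pointwise stabilizer in $\Lambda_0$.} Let $\Lambda=\Lambda_0$. By the Krein--Milman theorem, $\Lambda$ acts faithfully on some countable invariant set $\Omega\subseteq\partial K$. Write $\Lambda_e$ for the stabilizer of $e$. Let $Y$ be the countable discrete space of cosets $u\Lambda_e$ with $u\in\Lambda$ and $e\in\Omega$, and put $P_y=y$.

Given finitely many cosets $u_j\Lambda_{e_j}$, choose $g\neq1$ fixing all the points $u_je_j$. Then $g$ fixes these cosets. It moves some $e\in\Omega$, so $g\notin\spn(\Lambda_e)$ by Lemma~\ref{lem:span}. Since $g\in g\spn(\Lambda_e)$, this proves $(*)$.

\emph{Case 2: there are $e_0,\dots,e_{m-1}\in\partial K$ with trivial pointwise stabilizer in $\Lambda_0$.} Let $\Lambda_{i+1}$ be the stabilizer of $e_i$ in $\Lambda_i$, so that $\Lambda_m=1$. For a tuple $\bar N$ of subgroups, write $\bigcap\bar N$ for the intersection of its entries. Call $i$ \emph{large} if for every $k\ge1$ the set
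\[
\Bigl\{\bar N\in C^k\colon\Lambda_i\cap\textstyle\bigcap\bar N\not\subseteq M\Bigr\}
\]
is dense in $C^k$. For $i=0$ this set contains $\F^k$, so $0$ is large. Clearly $m$ is not large. Fix a large $i<m$ such that $i+1$ is not large, and put $\Lambda=\Lambda_i$. There are $k$ and a nonempty open $O\subseteq C^k$ with
\begin{equation}\label{eq:small}
\Lambda_{i+1}\cap\textstyle\bigcap\bar N\subseteq M\quad\text{for all }\bar N\in O.
\end{equation}
Define
\[
Y=\Bigl\{(\bar N,P)\in C^{k+1}\times2^\Lambda\colon P=\bigl(\Lambda\cap\textstyle\bigcap\bar N\bigr)u\text{ for some }u\in\Lambda\Bigr\}.
\]
A pair lies in $Y$ exactly when $P\ne\varnothing$ and the displayed equation holds for all $u\in P$. So $Y$ is locally closed, hence Polish. It is covered by the continuous sections $\bar N\mapsto(\bar N,(\Lambda\cap\bigcap\bar N)u)$, so the projection $\pi\colon Y\to C^{k+1}$ is open. Let $\Lambda$ act by $g(\bar N,P)=(g\bar Ng^{-1},gP)$, and let $P_y$ be the last coordinate of $y$.

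Let $U_1,\dots,U_n\subseteq Y$ be nonempty and open. Apply largeness of $i$ to the open set $\pi(U_1)\times\dots\times\pi(U_n)\times O$. We obtain $g\in\Lambda\setminus M$ such that each factor contains a tuple $\bar N$ with $g\in\bigcap\bar N$. The open set $\{(\bar N,P)\in Y\colon g\in\bigcap\bar N\}$ is fixed pointwise by $g$ and meets every $U_j$.

Now consider the points $(N_1,\dots,N_{k+1},P)\in Y$ with
\[
(N_1,\dots,N_k)\in O,\qquad g\in N_1\cap\dots\cap N_k,\qquad g\notin N_{k+1},\qquad1\in P.
\]
They form an open set, which is nonempty by the choice of $g$. At such a point $P$ is the subgroup $\Lambda\cap N_1\cap\dots\cap N_{k+1}$. Suppose $g\in\spn(P)$. Lemma~\ref{lem:span} gives $h\in P$ such that $hg^{-1}$ fixes $e_i$. By \eqref{eq:small}, $hg^{-1}\in M\subseteq N_{k+1}$. Hence $g\in N_{k+1}$, a contradiction. So $g\in g\spn(P)\setminus\spn(P)$, and $(*)$ holds.
\end{proof}

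\begin{theorem}\label{thm:lower}
If $\Aut(K)$ fails the approximate minimal condition, then $T_K\not\le_B\eqp$.
\end{theorem}

\begin{proof}
Take $\Lambda$, $Y$ and $P_y$ from Lemma~\ref{lem:action}, and let $R=\spn(\Lambda)$. This is a countable algebra of operators. We first build a Borel family of $K$-groups in which each isomorphism class contains only countably many distinct groups.

Proper closed affine subspaces of $\Aff(K)$ are nowhere dense. So we can choose $x_0\in\Aff(K)$, and then a dense sequence $(x_n)_{n\ge1}$, such that
\begin{equation}\label{eq:free}
rx_0+r'x_n=0\ \Longrightarrow\ r=r'=0\qquad(r,r'\in R,\ n\ge1).
\end{equation}
Let $D=\Q1+\sum_{n\ge0}Rx_n$. Split the set $T$ of Lemma~\ref{lem:code} into two Cantor sets $T_0$ and $T_1$. Once and for all, assign the subspaces
\begin{equation}\label{eq:rigid}
Rx_n\quad(n\ge0),\qquad R(x_0+x_n)\quad(n\ge1)
\end{equation}
to distinct indices in $T_0$, and assign $0$ to the other indices in $T_0$. Let $W=T_1\times Y$. For $z=(t_n,y_n)_{n\in\N}\in W^\N$ and $t\in T_1$, put
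\[
V_t=\sum_{n\colon t_n=t}\spn(P_{y_n})\,x_0 .
\]
Let $G_z$ be the resulting group $G(\mathbf V)$. This is a Borel family of divisible $K$-groups. Let $\Lambda$ act on $W^\N$ through the coordinates $y_n$. Since $D$ and the subspaces \eqref{eq:rigid} are $\Lambda$-invariant, we have $G_{gz}=gG_z$. Also $G_{z\circ\sigma}=G_z$ for $\sigma\in S_\infty$.

Suppose $h\in\Aut(K)$ and $hG_z=G_{z'}$. By Lemma~\ref{lem:code}, $h$ preserves the subspaces \eqref{eq:rigid}. Write $hx_0=rx_0$, $hx_n=r_nx_n$ and $h(x_0+x_n)=r_n'(x_0+x_n)$ with $r,r_n,r_n'\in R$. Then \eqref{eq:free} gives $r=r_n'=r_n$. By density, $h=r\in R$. As $R$ is countable, each $G_z$ is isomorphic to only countably many distinct groups of the family.

Assume that $T_K\le_B\eqp$. By Lemma~\ref{lem:real} there is a Borel $f\colon W^\N\to(2^\N)^\N$ whose associated sets $F(z)$ satisfy
\[
F(z)=F(z')\iff G_z\cong G_{z'}.
\]
In particular $F$ is invariant under $\Lambda$ and $S_\infty$. Let $Z$ be given by Lemma~\ref{lem:finite}. For comeager many $z$ the $t_n$ are distinct. Moreover, for each $n$, condition $(*)$ shows that the following holds on a dense open set of $z$:
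\begin{equation}\label{eq:move}
\text{some $g\in\Lambda$ fixes $z|n$ and moves $\spn(P_{y_m})$ for some $m$.}
\end{equation}
Indeed, given a basic open box, apply $(*)$ to an initial segment of its factors that includes the first $n$ and all nontrivial ones. Then use the next coordinate for $m$. After shrinking $Z$, we may assume that all its points have these properties, that $Z$ is $\Lambda$-invariant, and that $Z=\bigcap_jO_j$ with $O_j$ dense and open.

Fix $z=(t_n,y_n)_n\in Z$ and let $n_0=0$. Given $n_j$, use \eqref{eq:move} to choose $g_j$ and $m_j$ such that $g_j$ fixes $z|n_j$ and moves $\spn(P_{y_{m_j}})$. The finitely many points
\[
g_0^{\epsilon_0}\cdots g_j^{\epsilon_j}z\qquad(\epsilon_0,\dots,\epsilon_j\in\{0,1\})
\]
lie in $Z\subseteq O_j$. Choose $n_{j+1}>\max(n_j,m_j)$ so large that every sequence agreeing with one of them below $n_{j+1}$ lies in $O_j$.

Let $\epsilon\in2^\N$. Since $g_{j+1},g_{j+2},\dots$ fix $z|n_{j+1}$, there is a unique $z_\epsilon\in W^\N$ that agrees with $g_0^{\epsilon_0}\cdots g_j^{\epsilon_j}z$ below $n_{j+1}$ for every $j$. By construction $z_\epsilon\in Z$. For every $n$ there is $g\in\Lambda$ with $(gz)|n=z_\epsilon|n$, and hence $(g^{-1}z_\epsilon)|n=z|n$. Both $gz$ and $g^{-1}z_\epsilon$ lie in $Z$. Since $F$ is $\Lambda$-invariant, Lemma~\ref{lem:finite} applied at $z_\epsilon$ gives $F(z_\epsilon)\subseteq F(z)$. Applied at $z$, it gives $F(z)\subseteq F(z_\epsilon)$. Thus $G_{z_\epsilon}\cong G_z$ for all $\epsilon$.

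Finally, suppose $\epsilon$ and $\epsilon'$ first differ at $j$, and let $u=g_0^{\epsilon_0}\cdots g_{j-1}^{\epsilon_{j-1}}$. The subspaces that $z_\epsilon$ and $z_{\epsilon'}$ assign to the index $t_{m_j}$ are, in some order,
\[
u\spn(P_{y_{m_j}})x_0\quad\text{and}\quad ug_j\spn(P_{y_{m_j}})x_0.
\]
They differ, because $r\mapsto urx_0$ is injective on $R$. By Lemma~\ref{lem:code} with $h=1$, the groups $G_{z_\epsilon}$ are pairwise distinct. So uncountably many distinct groups of the family are isomorphic to $G_z$, a contradiction.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} complete the proof of Theorem~\ref{thm:main1}.

\section{Simplices of maximal complexity}\label{sec:4}

In this section we prove Theorem~\ref{thm:main2}. We need the following two results.

\begin{theorem}[Laskowski--Ulrich]\label{thm:LU}
\begin{enumerate}
\item[\rm (1)] If the countable models of a sentence of $L_{\omega_1\omega}$ have a Borel complete isomorphism relation, then one of them has an automorphism group involving $S_\infty$ \cite[Theorem 1.1]{LU1}.
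\item[\rm (2)] Isomorphism of countable $\Q$-vector spaces with four distinguished subspaces is Borel complete \cite[Section 1]{LU2}.
\end{enumerate}
\end{theorem}

\subsection{A linearly independent coloring}

The next proof follows Allison's use of support functions and generic colorings \cite{Al}. The additional requirement here is that the colored set be linearly independent.

\begin{lemma}\label{lem:color}
Let $D$ be a countable $\Q$-vector space, and let $L$ be a closed subgroup of $\Sym(D)$ consisting of linear maps. Suppose there is a continuous surjective homomorphism $\pi\colon L\to S_\infty$. Then there are a linearly independent set $A\subseteq D$ and a surjection $c\colon A\to\N$ such that, for every $\sigma\in S_\infty$, some $l\in L$ satisfies $lA=A$ and $c(la)=\sigma(c(a))$ for all $a\in A$.
\end{lemma}

\begin{proof}
For finite $B\subseteq D$, let $L_B$ be its pointwise stabilizer. By the open mapping theorem, $\pi(L_B)$ is open in $S_\infty$. The pointwise stabilizers in $S_\infty$ of two finite sets generate that of their intersection. So there is a least finite set $s(B)\subseteq\N$ whose pointwise stabilizer is contained in $\pi(L_B)$. The function $s$ is monotone, depends only on $\spn(B)$, and satisfies $s(lB)=\pi(l)s(B)$. We have $s(\varnothing)=\varnothing$, and continuity of $\pi$ gives $s(B)\ne\varnothing$ for some $B$.

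A \emph{condition} is a finite set $B\subseteq D$ with a partial coloring by natural numbers. For conditions $p,p'$ with underlying sets $B\subseteq B'$, write $p\le p'$ if $p$ is the restriction of $p'$ to $B$, and $B'\setminus B$ can be listed as $b_1,\dots,b_m$ so that
\[
s(B\cup\{b_1,\dots,b_j\})\ne s(B\cup\{b_1,\dots,b_{j-1}\})\quad\text{whenever $b_j$ is colored.}
\]
This relation is transitive. It is preserved by $L$ and by permutations of the colors.

We claim that if $p\le p'$ and $p\le p''$, where $p$ has underlying set $B$, then there are $l\in L_B$ and a condition $q$ with $p'\le q$ and $lp''\le q$. Let $B=B'_0\subset\dots\subset B'_m$ and $B=B''_0\subset\dots\subset B''_n$ be the chains given by the two listings. Put $s_{i,j}=s(B'_i\cup B''_j)$. We move $p''$ and its chain by elements of $L_B$ to arrange that
\begin{equation}\label{eq:grid}
s_{i+1,j}\cap s_{i,j+1}=s_{i,j}\qquad(i<m,\ j<n).
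\end{equation}
Treat the pairs by increasing $j$, and for fixed $j$ by increasing $i$. At step $(i,j)$, choose $l\in L_{B'_i\cup B''_j}$ such that $\pi(l)$ fixes $s_{i,j}$ pointwise and moves $s_{i,j+1}\setminus s_{i,j}$ off $s_{i+1,j}$. Replace $p''$ by $lp''$. This gives \eqref{eq:grid} for $(i,j)$. The sets occurring in \eqref{eq:grid} for a pair $(i',j')$ with $j'<j$ do not change. Those for a pair $(i',j)$ with $i'<i$ are all moved by $\pi(l)$. So the earlier instances are preserved.

By \eqref{eq:grid}, $s_{i+1,j}\ne s_{i,j}$ implies $s_{i+1,j+1}\ne s_{i,j+1}$. Hence, if the point of $B'_{i+1}\setminus B'_i$ is colored in $p'$, then $s_{i+1,n}\ne s_{i,n}$. In particular that point is not in $B''_n$. The symmetric statement holds for $p''$. So the two partial colorings agree on $B'_m\cap B''_n$. Their union $q$ satisfies $p'\le q$ and $p''\le q$, as the inherited listings show. This proves the claim.

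Given a chain $\varnothing=p_0\le p_1\le\cdots$, call $p$ a \emph{part} of it if $p\le p_n$ for some $n$. Call the chain \emph{rich} if its underlying sets exhaust $D$ and the following holds: whenever $p\le p'$ and $p$ is a part with underlying set $B$, there is $l\in L_B$ such that $lp'$ is a part. There are only countably many conditions, and uncolored points can always be added. So the claim and bookkeeping produce a rich chain.

Any two rich chains have colorings that are conjugate under $L$. To see this, suppose $p$ is a part of the first chain and $lp$ is a part of the second; initially $p=\varnothing$ and $l=1$. For any $p_n\ge p$, richness of the second chain lets us change $l$, keeping its values on the underlying set of $p$, so that $lp_n$ is a part of the second chain. Alternate this step with the symmetric one. The resulting elements of $L$ converge pointwise to a bijection of $D$ carrying the first coloring to the second. This bijection lies in $L$ because $L$ is closed.

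Let $c\colon A\to\N$ be the coloring of a rich chain. Concatenating the listings gives an enumeration of $D$ in which each point of $A$ enlarges the value of $s$ on its predecessors. Such a point is not in their span, so $A$ is linearly independent. Since $s(B)\ne\varnothing$ for some $B$, every color occurs in some condition $p\ge\varnothing$. By richness, $c$ is onto. Finally, permuting the colors by $\sigma$ gives another rich chain, and an element of $L$ carrying $\sigma\circ c$ to $c$ is as required.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By \eqref{eq:chain}, (ii) implies (i), and (i) implies that $\cong_K$ is Borel complete. The invariant Borel class $\mathcal D_K$ is axiomatized in $L_{\omega_1\omega}$ by the L\'opez-Escobar theorem. So (i) implies (iii) by Theorem~\ref{thm:LU}(1).

Assume that $G$ is a $K$-group and $\Aut(G)$ involves $S_\infty$. Let $D=\spn(G)$. Then $\Aut(G)$ is, with its topology, a closed subgroup of $\Aut(D)$. Thus Lemma~\ref{lem:color} applies to a closed subgroup $L\le\Aut(D)$ and gives $A$ and $c$. Let $V=\spn(A)$.

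Let $M$ be a $\Q$-vector space with universe $\N$ and distinguished subspaces $U_1,\dots,U_4$. Since $A$ is linearly independent, $c$ extends uniquely to a linear surjection $\rho_M\colon V\to M$. Assign the six subspaces
\[
V,\quad\ker\rho_M,\quad\rho_M^{-1}(U_1),\ \dots,\ \rho_M^{-1}(U_4)
\]
to six fixed indices in Lemma~\ref{lem:code}, and let $G_M$ be the resulting group. This is a Borel family of divisible $K$-groups.

An isomorphism $M\to M'$ is a permutation $\sigma$ of $\N$. The corresponding $l\in L$ satisfies $\rho_{M'}\circ l=\sigma\circ\rho_M$, so it matches the six subspaces. It is induced by an element of $\Aut(K)$ preserving $D$, and hence $G_M\cong G_{M'}$. Conversely, if $hG_M=G_{M'}$, then $h$ matches the six subspaces. It induces an isomorphism $V/\ker\rho_M\to V/\ker\rho_{M'}$ respecting the distinguished subspaces, so $M\cong M'$. Now (ii) follows from Theorem~\ref{thm:LU}(2), Lemma~\ref{lem:real} and \eqref{eq:chain}.
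\end{proof}

\section{Systems with countably many ergodic measures}\label{sec:5}

In this section we prove Theorem~\ref{thm:main3}.

\subsection{Countable automorphism groups}

\begin{proof}[Proof of Theorem~\ref{thm:main3}(1)]
Let $\N\cup\{\omega\}$ be a convergent sequence with limit $\omega$. Let $Z$ be the one-point compactification of $\Gamma\times(\N\cup\{\omega\})$ by a point $\infty$, which is isolated if $\Gamma$ is finite. The group $\Gamma$ acts on $Z$ by left translation. Fix a probability measure $p$ on $\Omega=\Gamma\times\N$ that gives distinct positive masses to distinct points. Define
\[
Q\colon C(Z)\to c_0(\Gamma),\qquad Qf(\gamma)=f(\gamma,\omega)-\int f\,d(\gamma p).
\]
The function $Qf$ does vanish at infinity, because both terms tend to $f(\infty)$. Let $X=\ker Q$. Let $K$ be the image of $\Prob(Z)$ in $X^*$ under restriction, with the weak$^*$ topology. It is compact, convex and metrizable.

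The adjoint $Q^*\colon\ell^1(\Gamma)\to\ell^1(Z)$ sends $b$ to $\sum_\gamma b(\gamma)(\delta_{(\gamma,\omega)}-\gamma p)$. This measure restricts to $b$ on $\Gamma\times\{\omega\}$, so $Q^*$ is bounded below. By the closed range theorem, its range is the annihilator of $X$. Thus no nonzero measure on $\Omega\cup\{\infty\}$ annihilates $X$. On the other hand, mass at $(\gamma,\omega)$ can be replaced by the same multiple of $\gamma p$. So restriction is an affine bijection from $\Prob(\Omega\cup\{\infty\})$ onto $K$. Hence the cone over $K$ is a lattice, and $K$ is a simplex with $\partial K=\Omega\cup\{\infty\}$.

The nonextreme points in the closure of $\partial K$ are the points $\gamma p$. Given $h\in\Aut(K)$, there is therefore $\gamma\in\Gamma$ such that $\gamma^{-1}h$ fixes $p$. This map permutes $\partial K$ and preserves countable convex combinations. Since the masses of $p$ are distinct and positive, it fixes $\partial K$ pointwise. So $h=\gamma$, and $\Aut(K)=\Gamma$.

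Theorem~\ref{thm:upper} gives $E_K\le_B(\eqp)^{[\Gamma]}$. For the converse, note that $\Gamma$ acts freely on $\Omega\subseteq\partial K$, so its elements are linearly independent operators. As in \eqref{eq:free}, choose $x_0$ such that the vectors $\alpha x_0$, $\alpha\in\Gamma$, are linearly independent over $\Q$. Let $D$ be a $\Gamma$-invariant divisible $K$-group containing $x_0$, and take $T$ from Lemma~\ref{lem:code}. To a family $(A_\alpha)_{\alpha\in\Gamma}$ of enumerated countable subsets of $T$, assign
\[
V_t=\spn\{\alpha x_0\colon t\in A_\alpha\}.
\]
For a second family $(A'_\alpha)$, we have $\gamma V_t=V'_t$ for all $t$ exactly when $A'_{\gamma\alpha}=A_\alpha$ for all $\alpha$. Lemmas~\ref{lem:code} and~\ref{lem:real} give $(\eqp)^{[\Gamma]}\le_BT_K$.
\end{proof}

\subsection{Bauer simplices}

\begin{proof}[Proof of Theorem~\ref{thm:main3}(2)]
Let $K=\Prob(Z)$ with $Z$ infinite, compact, metrizable and zero-dimensional. Then $\Aff(K)=C(Z)$, and the locally constant rational-valued functions form a $K$-group $D$.

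There are pairwise disjoint, mutually homeomorphic, nonempty clopen sets $U_n\subseteq Z$ converging to a point. One can take singletons if $Z$ has infinitely many isolated points, and Cantor sets otherwise. Identify each $U_n$ with $U_0$. Let $S_\infty$ permute the sets $U_n$ through these identifications and fix all other points. This is an action by homeomorphisms, so it induces a homomorphism $S_\infty\to\Aut(D)$.

Each element of $D$ is constant near the limit point, so it has an open stabilizer. The indicator functions of the $U_n$ are permuted in the natural way. So the homomorphism is a topological embedding, and its image is closed. Theorem~\ref{thm:main2} applies.
\end{proof}

\subsection{Further remarks}

Theorems~\ref{thm:main1} and~\ref{thm:main3}(1) have a consequence that does not mention dynamics.

\begin{corollary}
For a countable group $\Gamma$, we have $(\eqp)^{[\Gamma]}\le_B\eqp$ if and only if $\Gamma$ satisfies the approximate minimal condition.
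\end{corollary}

Two questions are not settled here. First, we do not decide whether the approximate minimal condition is strictly weaker than the minimal condition. By Proposition~\ref{prop:groups}, a group separating them would be periodic but not locally finite. Second, we have characterized the least and the greatest possible complexity of $E_K$, but we have not computed $E_K$ for every simplex in between. In particular, we leave open whether $E_K\sim_B(\eqp)^{[\Aut(K)]}$ whenever $\Aut(K)$ is countable. The proof of Theorem~\ref{thm:main3}(1) gives this when some extreme point has trivial stabilizer.

\end{document}
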